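\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}

\begin{document}
\title{\bf\Large A short proof of the $\ell_2$-norm Tur\'{a}n theorem for the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hou--Liu--Zhang~\cite{HLZ25} proved that, for some $\varepsilon>0$ and all large $n$, an $n$-vertex $3$-graph with no Fano plane and with minimum $\ell_2$-norm degree at least $(5/4-\varepsilon)n^3$ is bipartite. This settled a conjecture of Balogh--Clemen--Lidick\'{y}~\cite{BCL22a}, according to which the balanced complete bipartite $3$-graph is the unique extremal construction in the $\ell_2$-norm for large $n$.

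We give a short, computer-free proof of both statements. Its main step is a count of tetrahedra, which shows that a large Fano-free $3$-graph $\cH$ with minimum degree at least $0.31n^2$ has $\ell_2$-norm at most $\frac{5n-7}{2}|\cH|$. The only extremal results we quote are the ordinary Tur\'{a}n density of the Fano plane and the Erd\H{o}s--Gallai theorem on matchings.
\end{abstract}

\section{Introduction}\label{SEC:Intro}
A \emph{$3$-graph} $\cH$ is a family of triples, called \emph{edges}, on a finite vertex set $V(\cH)$, and $|\cH|$ is its number of edges. For a vertex $v$, the \emph{link} $L_{\cH}(v)$ is the graph formed by the pairs that make an edge together with $v$. The \emph{degree} of $v$ is $d_{\cH}(v)\coloneqq|L_{\cH}(v)|$, and $\delta(\cH)$ is the minimum degree. The \emph{codegree} $d_{\cH}(e)$ of a pair $e$ counts the edges containing $e$. As in~\cite{BCL22b,CILLP24,HLZ25}, the \emph{$\ell_2$-norm} of $\cH$ and the \emph{$\ell_2$-norm degree} of $v$ are
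\begin{align*}
    \norm{\cH}_2\coloneqq\sum_{e\in\binom{V(\cH)}{2}}d_{\cH}^2(e)
    \quad\text{and}\quad
    d_{2,\cH}(v)\coloneqq\norm{\cH}_2-\norm{\cH-v}_2 .
\end{align*}
We write $\delta_{\ell_2}(\cH)$ for the minimum $\ell_2$-norm degree.

The \emph{Fano plane} $\FF$ is the $3$-graph with edges $123$, $345$, $561$, $174$, $275$, $376$, $246$. A $3$-graph is \emph{$\FF$-free} if no subgraph of it is isomorphic to $\FF$. Let $\mathrm{ex}(n,\FF)$ and $\mathrm{ex}_{\ell_2}(n,\FF)$ be the largest values of $|\cH|$ and of $\norm{\cH}_2$, respectively, over all $\FF$-free $\cH$ on $n$ vertices. Call $\cH$ \emph{bipartite} if its vertices can be split into two sets, neither of which contains an edge. Since $\FF$ is not bipartite, the balanced complete bipartite $3$-graph $\BB_n$ on $n$ vertices is $\FF$-free.

The problem of finding $\mathrm{ex}(n,\FF)$ goes back to S\'{o}s~\cite{Sos76}, and De Caen--F\"{u}redi~\cite{DCF00} solved it asymptotically. The equality $\mathrm{ex}(n,\FF)=|\BB_n|$ is due to F\"{u}redi--Simonovits~\cite{FS05} and Keevash--Sudakov~\cite{KS05} for large $n$, and to Bellmann--Reiher~\cite{BR19} for all $n\ge7$. Balogh--Clemen--Lidick\'{y}~\cite[Conjecture~3.1]{BCL22a} predicted that $\BB_n$, whose $\ell_2$-norm is $(5/16+o(1))n^4$, is extremal in the $\ell_2$-norm as well. After Brooks--Linz~\cite{BL23} obtained the upper bound $(11/32+o(1))n^4$, the conjecture was proved by Hou--Liu--Zhang in the following stronger form.

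\begin{theorem}[{\cite[Theorem~1.1]{HLZ25}}]\label{THM:main}
There are $\varepsilon>0$ and $N_0$ such that, for every $n\ge N_0$, each $\FF$-free $3$-graph $\cH$ on $n$ vertices with $\delta_{\ell_2}(\cH)\ge(5/4-\varepsilon)n^3$ is bipartite. Moreover, for all large $n$ we have $\mathrm{ex}_{\ell_2}(n,\FF)=\norm{\BB_n}_2$, and only $\BB_n$ attains this value.
\end{theorem}

The proof in~\cite{HLZ25} first excludes the complete $3$-graph $K_5^3$. This takes a stability theorem for $5$-multigraphs, proved by a long case analysis, and a refinement of the Ahlswede--Katona theorem~\cite{AK78} from a companion paper. It then applies the flag algebra stability theorem for $K_5^3$ from~\cite{BCL22b} and the vertex-extendability framework of~\cite{CL24}. More recently, Lidick\'{y}--Volec~\cite{LV26} recovered the constant $5/16$ numerically, by a flag algebra computation with several million constraints.

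We give a proof of Theorem~\ref{THM:main} that needs none of these tools. It compares the $\ell_2$-norm directly with the number of edges.

\begin{theorem}\label{THM:ratio}
Let $n\ge4000$, and let $\cH$ be an $\FF$-free $3$-graph on $n$ vertices with $\delta(\cH)\ge0.31n^2$. Then $\norm{\cH}_2\le\frac{5n-7}{2}|\cH|$.
\end{theorem}

The degree condition follows trivially from the hypothesis of Theorem~\ref{THM:main}. Together with the bound $|\cH|\le(1/8+o(1))n^3$ of De Caen--F\"{u}redi, Theorem~\ref{THM:ratio} gives the constant $5/16$, and the error term in its proof gives stability.

The proof has two ingredients. The first is the description of $\FF$, due to De Caen--F\"{u}redi, as one edge together with the three perfect matchings of a $4$-set. Their link multigraph method fixes a few edges and lets the $4$-set vary. We fix the $4$-set and let the edge vary, which gives a linear inequality for each tetrahedron. (The number of edges that a vertex sends to a fixed tetrahedron is also used in~\cite{BR19}.) The second ingredient is to sum these inequalities and complete a square, in the manner of the clique-counting inequalities of Moon--Moser~\cite{MM62} and De Caen~\cite{Cae83}. The final passage from nearly bipartite to bipartite follows the usual pattern of the stability method, as in~\cite{FS05,KS05} and~\cite[Section~4]{HLZ25}.

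Section~\ref{SEC:Prelim} collects the preliminaries. Section~\ref{SEC:Stability} proves Theorem~\ref{THM:ratio} and edge-stability, Section~\ref{SEC:Main} proves Theorem~\ref{THM:main}, and Section~\ref{SEC:Remarks} contains some remarks.

\section{Preliminaries}\label{SEC:Prelim}
Throughout, $V\coloneqq V(\cH)$ and $n\coloneqq|V|$, and the subscript $\cH$ is dropped when no confusion can arise. The letter $e$ stands for a pair and $E$ for an edge. We write $\cH[S]$ and $L(v)[S]$ for the subgraphs induced on $S\subseteq V$. A \emph{tetrahedron} is a $4$-set all of whose triples are edges. Statements containing $o(\cdot)$ refer to a sequence of $3$-graphs with $n\to\infty$.

\subsection{Two classical theorems}

\begin{theorem}[Erd\H{o}s--Gallai~\cite{EG59}]\label{THM:EG}
Let $k\ge1$ and $n\ge2k+1$. A graph on $n$ vertices without $k+1$ pairwise disjoint edges has at most $\max\big\{\binom{2k+1}{2},\,\binom{k}{2}+k(n-k)\big\}$ edges.
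\end{theorem}

\begin{theorem}[De Caen--F\"{u}redi~\cite{DCF00}]\label{THM:DCF}
We have $\mathrm{ex}(n,\FF)=(1/8+o(1))n^3$.
\end{theorem}

\subsection{$3$-graphs}
Deleting a vertex $v$ removes the pairs containing $v$ and lowers the codegree of each pair in $L(v)$ by one. Hence
\begin{align}\label{equ:deg}
    d_{2,\cH}(v)=\sum_{u\ne v}d^2(uv)+\sum_{e\in L(v)}\big(2d(e)-1\big).
\end{align}
Summing over $v$ gives the first relation below. The second holds because all codegrees are at most $n$ and $\sum_{u\ne v}d(uv)=2d(v)$.
\begin{align}\label{equ:deg2}
    \sum_{v\in V}d_{2,\cH}(v)=4\norm{\cH}_2-3|\cH|,
    \qquad
    d_{2,\cH}(v)\le4n\,d(v).
\end{align}

Viewing $\FF$ from one of its edges, or from one of its vertices, gives two standard ways of finding it (see~\cite{DCF00} and~\cite[Section~2.2]{BR19}).

\begin{fact}\label{FACT:Fano}
A $3$-graph $\cH$ contains $\FF$ in each of the following situations.
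\begin{enumerate}[(i)]
    \item There are an edge $w_1w_2w_3$ and a $4$-set disjoint from it whose three perfect matchings can be labeled $M_1,M_2,M_3$ so that $M_i\subseteq L(w_i)$ for $i=1,2,3$.
    \item Some link contains three pairwise disjoint pairs, and all eight triples that meet each of these pairs are edges.
\end{enumerate}
\end{fact}

\section{Tetrahedra and edge-stability in the $\ell_2$-norm}\label{SEC:Stability}
For $X\subseteq V$ and $w\in V\setminus X$, let $m_X(w)$ be the number of pairs in $X$ that are \emph{missing} from $L(w)$. For an edge $E$, put
\begin{align*}
    a(E)\coloneqq\frac{1}{n-3}\sum_{w\notin E}m_E(w)
    \quad\text{and}\quad
    s(E)\coloneqq\frac{|\{w\notin E\colon m_E(w)=0\}|}{n-3}.
\end{align*}
Thus $E$ lies in exactly $(n-3)s(E)$ tetrahedra. Since $m_E(w)\in\{0,1,2,3\}$, we have
\begin{align}\label{equ:range}
    1-s(E)\le a(E)\le3\big(1-s(E)\big).
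\end{align}
The three pairs in $E$ have total codegree $3(n-2)-(n-3)a(E)$, and so
\begin{align}\label{equ:norm}
    \norm{\cH}_2=\sum_{E\in\cH}\sum_{e\subseteq E}d(e)=3(n-2)|\cH|-(n-3)\sum_{E\in\cH}a(E).
\end{align}
In $\BB_n$, both $a(E)$ and $s(E)$ equal $1/2+o(1)$ for every edge. Our task is to show that, in general, the average of $a(E)$ is at least $1/2-o(1)$. This section proves the following two results, the first of which contains Theorem~\ref{THM:ratio}.

\begin{theorem}\label{THM:square}
Under the assumptions of Theorem~\ref{THM:ratio},
\begin{align*}
    \norm{\cH}_2\le\frac{5n-7}{2}|\cH|-\frac{n-3}{4}\sum_{E\in\cH}\big(2s(E)-1\big)^2 .
\end{align*}
\end{theorem}

\begin{theorem}\label{THM:stability}
Suppose that $\cH$ is $\FF$-free and $\delta_{\ell_2}(\cH)\ge(5/4-o(1))n^3$. Then $|\cH|=(1/8+o(1))n^3$, and there is a partition $V=V_1\cup V_2$ with $|\cH[V_1]|+|\cH[V_2]|=o(n^3)$.
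\end{theorem}

\subsection{Local lemmas}
In this subsection, $\cH$ satisfies the assumptions of Theorem~\ref{THM:ratio} and $K$ is a $4$-subset of $V$.

\begin{lemma}\label{LEM:line}
Let $w_1w_2w_3$ be an edge disjoint from $K$.
\begin{enumerate}[(i)]
    \item We have $m_K(w_1)+m_K(w_2)+m_K(w_3)\ge3$.
    \item If $m_K(w_i)=1$ for $i=1,2,3$, then the missing pairs of $w_1,w_2,w_3$ all belong to the same perfect matching of $K$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:line}]
Let $\mathcal{M}_i$ be the set of perfect matchings of $K$ contained in $L(w_i)$, so that $|\mathcal{M}_i|\ge3-m_K(w_i)$. By Fact~\ref{FACT:Fano}~(i), the sets $\mathcal{M}_1,\mathcal{M}_2,\mathcal{M}_3$ have no system of distinct representatives. If~(i) fails, then after reordering we have $|\mathcal{M}_i|\ge i$ for each $i$, and representatives can be chosen greedily. In~(ii), each $\mathcal{M}_i$ has two elements, so Hall's condition holds unless $\mathcal{M}_1=\mathcal{M}_2=\mathcal{M}_3$.
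\end{proof}

The next lemma says that a single vertex missing no pair of $K$ forces the other vertices to miss many.

\begin{lemma}\label{LEM:matching}
If $m_K(w_0)=0$ for some $w_0\notin K$, then $\sum_{w\notin K}\min\{m_K(w),3\}\ge8n/7$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:matching}]
Let $G$ be the graph on $V$ formed by the pairs of $L(w_0)$ that avoid $K$, and let $k\coloneqq\lfloor8n/21\rfloor$. Since $n\ge4000$,
\begin{align*}
    |G|\ge0.31n^2-4n>\tfrac{136}{441}n^2+n\ge\max\left\{\tbinom{2k+1}{2},\,\tbinom{k}{2}+k(n-k)\right\}.
\end{align*}
By Theorem~\ref{THM:EG}, $G$ contains more than $8n/21$ pairwise disjoint edges. By Lemma~\ref{LEM:line}~(i), each of them, say $ww'$, satisfies $m_K(w)+m_K(w')\ge3$, and so contributes at least $3$ to the sum.
\end{proof}

\begin{lemma}\label{LEM:tetra}
If $K$ is a tetrahedron, then its four edges satisfy
\begin{align*}
    \sum_{E\subseteq K}\big(3a(E)-s(E)-1\big)\ge-\frac{8}{n-3}.
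\end{align*}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:tetra}]
For $w\notin K$, let $\varphi(w)$ be the number of edges $E\subseteq K$ with $m_E(w)=0$. Each pair in $K$ lies in two of these four edges, and the vertex $w$ of $K\setminus E$ has $m_E(w)=0$. Hence
\begin{align}\label{equ:faces}
    (n-3)\sum_{E\subseteq K}a(E)=2\sum_{w\notin K}m_K(w)
    \quad\text{and}\quad
    (n-3)\sum_{E\subseteq K}s(E)=4+\sum_{w\notin K}\varphi(w).
\end{align}
With $g(w)\coloneqq6m_K(w)-\varphi(w)+4$, the lemma is therefore equivalent to
\begin{align}\label{equ:g}
    \sum_{w\notin K}g(w)\ge8(n-4).
\end{align}
Two triples in $K$ cover five of its six pairs, so $\varphi(w)\le1$ whenever $m_K(w)\ge2$. This gives the following table.
\begin{align*}
\begin{array}{c|cccc}
    m_K(w) & 0 & 1 & 2 & \ge3\\ \hline
    \varphi(w) & 4 & 2 & \le1 & \le1\\
    g(w) & 0 & 8 & \ge15 & \ge21
\end{array}
\end{align*}
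If $m_K(w)\ge1$ for all $w\notin K$, then every term in~\eqref{equ:g} is at least $8$. Otherwise, since $g(w)\ge7\min\{m_K(w),3\}$, Lemma~\ref{LEM:matching} shows that the sum is at least $8n$.
\end{proof}

\subsection{Proofs of Theorems~\ref{THM:square} and~\ref{THM:stability}}
Put $r(E)\coloneqq a(E)+s(E)-1$. By~\eqref{equ:range}, we have $0\le r(E)\le2(1-s(E))$.

\begin{proof}[Proof of Theorem~\ref{THM:square}]
Abbreviate $a(E),s(E),r(E)$ to $a,s,r$. An edge lies in $(n-3)s$ tetrahedra, so there are at most $(n-3)|\cH|/4$ tetrahedra in total. Summing Lemma~\ref{LEM:tetra} over all of them gives
\begin{align}\label{equ:sum}
    (n-3)\sum_{E\in\cH}s(3a-s-1)\ge-2|\cH|.
\end{align}
For each edge we have $r(3s-2)\le\frac12(2s-1)^2$. This is clear if $s\le2/3$. Otherwise $r(3s-2)\le2(1-s)(3s-2)$, and we apply $xy\le(x+y)^2/4$. Substituting $a=1-s+r$, we obtain
\begin{align*}
    (2a-1)-s(3a-s-1)=(2s-1)^2-r(3s-2)\ge\tfrac12(2s-1)^2 .
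\end{align*}
Now sum over the edges and use~\eqref{equ:sum}:
\begin{align*}
    (n-3)\sum_{E\in\cH}a\ge\frac{n-5}{2}|\cH|+\frac{n-3}{4}\sum_{E\in\cH}(2s-1)^2 .
\end{align*}
Inserting this into~\eqref{equ:norm} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:stability}]
By~\eqref{equ:deg2}, we have $\norm{\cH}_2\ge(5/16-o(1))n^4$ and $\delta(\cH)\ge(5/16-o(1))n^2$. As $5/16>0.31$, Theorem~\ref{THM:square} and the lemmas above apply for large $n$. Theorem~\ref{THM:DCF} gives $\frac{5n}{2}|\cH|\le(5/16+o(1))n^4$, so Theorem~\ref{THM:square} forces
\begin{align*}
    \norm{\cH}_2=\left(\tfrac5{16}+o(1)\right)n^4,\qquad
    |\cH|=\left(\tfrac18+o(1)\right)n^3,\qquad
    \sum_{E\in\cH}\big(2s(E)-1\big)^2=o(n^3).
\end{align*}
Hence $\sum_E|s(E)-\frac12|=o(n^3)$ by the Cauchy--Schwarz inequality, and $\sum_Ea(E)=\frac12|\cH|+o(n^3)$ by~\eqref{equ:norm}. Since $r(E)\ge0$ and $|a(E)-\frac12|\le r(E)+|s(E)-\frac12|$, it follows that
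\begin{align}\label{equ:tight}
    \sum_{E\in\cH}r(E)=o(n^3)
    \quad\text{and}\quad
    \sum_{E\in\cH}\left|a(E)-\tfrac12\right|=o(n^3).
\end{align}

For a pair $e$, let $U(e)\coloneqq\{w\in V\setminus e\colon e\cup\{w\}\notin\cH\}$. The two parts will essentially be sets of this form.

\begin{claim}\label{CLAIM:sparse}
We have $\sum_{e}|\cH[U(e)]|=o(n^5)$, where $e$ runs over all pairs in $V$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:sparse}]
Call a $4$-set \emph{bad} if it contains exactly one or two edges. Such a set has the form $E\cup\{w\}$ with $E\in\cH$ and $m_E(w)\ge2$. Since $(n-3)r(E)=\sum_{w\notin E}\max\{m_E(w)-1,0\}$, there are $o(n^4)$ bad sets by~\eqref{equ:tight}.

Let $e=xy$, and let $E\subseteq U(e)$ be an edge. If $xww'\in\cH$ for some $w,w'\in E$, then $\{x,y,w,w'\}$ is bad. If not, then $E\cup\{x\}$ is bad. In both cases the $5$-set $e\cup E$ contains a bad set, so there are $o(n^5)$ choices for $(e,E)$.
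\end{proof}

The number of tetrahedra is $\frac{n-3}{4}\sum_Es(E)=(1/64+o(1))n^4$. An edge lies in at most $n$ of them, and a pair in at most $n^2$. By~\eqref{equ:tight} and Claim~\ref{CLAIM:sparse}, the quantity
\begin{align*}
    \sum_{E\subseteq K}\left|a(E)-\tfrac12\right|+\frac1{n^3}\sum_{e\subseteq K}|\cH[U(e)]|
\end{align*}
has average $o(1)$ over all tetrahedra $K$. Fix a tetrahedron $K$ for which it is $o(1)$. Then $\sum_{w\notin K}m_K(w)=(1+o(1))n$ by~\eqref{equ:faces}, so Lemma~\ref{LEM:matching} shows that $m_K(w)\ge1$ for every $w\notin K$. Consequently, the set $W\coloneqq\{w\notin K\colon m_K(w)=1\}$ has size $n-o(n)$.

Split $W$ into three classes according to which perfect matching of $K$ contains the missing pair. By Lemma~\ref{LEM:line}~(ii), every edge inside $W$ lies in a single class. Hence a vertex $w$ in a class $C$ satisfies $0.31n^2\le d(w)\le|C|^2/2+o(n^2)$, which gives $|C|>n/2$. So only one class is nonempty, and $W\subseteq U(e_1)\cup U(e_2)$ for some perfect matching $\{e_1,e_2\}$ of $K$. Take $V_1\coloneqq U(e_1)$ and $V_2\coloneqq V\setminus V_1$. Since $V_2\subseteq U(e_2)\cup(V\setminus W)$, the choice of $K$ ensures that each part contains $o(n^3)$ edges.
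\end{proof}

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:Main}
We treat the two assertions in turn.

\begin{proof}[Proof of Theorem~\ref{THM:main}, first assertion]
If the assertion fails, then there is a sequence of non-bipartite $\FF$-free $3$-graphs $\cH$ with $n\to\infty$ and $\delta_{\ell_2}(\cH)\ge(5/4-o(1))n^3$. Let $V_1\cup V_2$ be the partition from Theorem~\ref{THM:stability}. There are $|V_1||V_2|(n-2)/2\le n^3/8$ triples meeting both parts, and $(1/8-o(1))n^3$ of them are edges. Hence $|V_i|=(1/2+o(1))n$ for $i=1,2$, and the family $\mathcal{N}$ of non-edges meeting both parts has size $o(n^3)$.

Fix a vertex $v$ and put $G_i\coloneqq L(v)[V_i]$. All estimates below are uniform in $v$.

\begin{claim}\label{CLAIM:empty}
We have $\min\{|G_1|,|G_2|\}=o(n^2)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:empty}]
There are at least $|G_1|^2|G_2|-n^5$ choices of $(e,e',e'')\in G_1\times G_1\times G_2$ with $e\cap e'=\emptyset$. For each choice, Fact~\ref{FACT:Fano}~(ii) provides a non-edge meeting $e$, $e'$ and $e''$, and this non-edge belongs to $\mathcal{N}$. A member of $\mathcal{N}$ arises from at most $2n^3$ choices. Therefore $|G_1|^2|G_2|\le n^5+2n^3|\mathcal{N}|=o(n^6)$.
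\end{proof}

\begin{claim}\label{CLAIM:full}
For some $i\in\{1,2\}$, the graph $G_i$ contains all but $o(n^2)$ pairs in $V_i$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:full}]
By Claim~\ref{CLAIM:empty} and symmetry, we may assume that $|G_1|=o(n^2)$. For $u\in V_1\setminus\{v\}$ we have $d(uv)\le|V_2|+d_{G_1}(u)$, and hence $d^2(uv)\le|V_2|^2+2n\,d_{G_1}(u)$. Thus
\begin{align*}
    \sum_{u\ne v}d^2(uv)\le|V_2|n^2+|V_1||V_2|^2+4n|G_1|=\left(\tfrac58+o(1)\right)n^3 .
\end{align*}
The codegree of a pair $e\subseteq V_2$ is at most $|V_1|+d_{\cH[V_2]}(e)$, so
\begin{align*}
    2\sum_{e\in L(v)}d(e)\le2n|G_1|+2n|V_1||V_2|+2|V_1||G_2|+6|\cH[V_2]|=\left(\tfrac12+o(1)\right)n^3+n|G_2| .
\end{align*}
By~\eqref{equ:deg}, we get $(5/4-o(1))n^3\le\frac98n^3+n|G_2|$, that is, $|G_2|\ge\binom{|V_2|}{2}-o(n^2)$.
\end{proof}

By Claim~\ref{CLAIM:full}, there is a partition $V=A_1\cup A_2$ such that the link of every vertex of $A_i$ misses only $o(n^2)$ pairs in $V_i$. Suppose that some $A_i$ contains an edge $xyz$. Only $o(n^2)$ pairs in $V_i$ lie outside $L(x)\cap L(y)\cap L(z)$, and only $o(n^4)$ of the $4$-subsets of $V_i$ contain such a pair. So some $4$-subset of $V_i$ has all six of its pairs in all three links, and in particular it avoids $x,y,z$. By Fact~\ref{FACT:Fano}~(i), $\cH$ contains $\FF$, which is impossible. Hence neither $A_1$ nor $A_2$ contains an edge, contrary to the assumption that $\cH$ is not bipartite.
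\end{proof}

The second assertion follows by Zykov symmetrization~\cite{Zyk49}, as in~\cite{HLZ25}.

\begin{proof}[Proof of Theorem~\ref{THM:main}, second assertion]
The complete bipartite $3$-graph with parts of sizes $p$ and $q=n-p$ has $\ell_2$-norm
\begin{align}\label{equ:bip}
    pq(n-2)^2+\tbinom p2q^2+\tbinom q2p^2=pq\left((n-2)^2-\tfrac n2+pq\right).
\end{align}
For $n\ge4$ this is strictly increasing in $pq$. Adding an edge strictly increases the $\ell_2$-norm, so $\BB_n$ is the unique maximizer among bipartite $3$-graphs. Also, $\norm{\BB_n}_2=(5/16+o(1))n^4$.

Let $\cH$ be $\FF$-free with $\norm{\cH}_2=\mathrm{ex}_{\ell_2}(n,\FF)$. It remains to show that $\cH$ is bipartite. Take any vertex $v$ and put $\cG\coloneqq\cH-v$. By~\eqref{equ:deg2}, we have $\norm{\cG}_2\ge\norm{\BB_n}_2-2n^3$, and therefore $\cG$ has a vertex $u$ with $d_{2,\cG}(u)\ge(5/4-o(1))n^3$. Form $\cG'$ from $\cG$ by adding $v$ back with link $L_{\cG}(u)$. No edge of $\cG'$ contains both $u$ and $v$, whereas any two vertices of $\FF$ lie in a common edge. So a copy of $\FF$ in $\cG'$ would use at most one of $u,v$ and would yield a copy in $\cG$. Thus $\cG'$ is $\FF$-free. By the maximality of $\cH$ and by~\eqref{equ:deg},
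\begin{align*}
    d_{2,\cH}(v)\ge d_{2,\cG'}(v)\ge d_{2,\cG}(u)\ge\left(\tfrac54-o(1)\right)n^3 .
\end{align*}
As $v$ was arbitrary, the first assertion shows that $\cH$ is bipartite for large $n$.
\end{proof}

\section{Concluding remarks}\label{SEC:Remarks}
Theorem~\ref{THM:ratio} is close to best possible: for even $n$, equation~\eqref{equ:bip} gives $\norm{\BB_n}_2=\frac{5n-8}{2}|\BB_n|$.

The assumptions of Theorem~\ref{THM:square} entered its proof only in the last sentence of the proof of Lemma~\ref{LEM:tetra}, where a tetrahedron extends to a copy of $K_5^3$. The same inequality therefore holds for every $K_5^3$-free $3$-graph on at least five vertices. Lemma~\ref{LEM:matching} shows that copies of $K_5^3$ do no harm in our setting, which is why we never have to exclude them.

We have made no attempt to compute $\varepsilon$, and the following question seems natural.

\begin{problem}
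Determine the supremum of the constants $\varepsilon$ for which the first assertion of Theorem~\ref{THM:main} holds with some $N_0$.
\end{problem}

\end{document}
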